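# Which eigenvalue constraints does the Beris–Edwards system preserve?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Xu and Zarnescu proved that the co-rotational ($\xi=0$) Beris–Edwards system preserves a certain interval of eigenvalues of the $Q$-tensor, and that this can fail for $\xi\neq0$. We determine all compact convex eigenvalue constraints that are preserved, for every $\xi$ and all bulk coefficients. For $\xi\ne0$ exactly one constraint can survive: the physical range $[-\frac13,\frac23]$. It is preserved if and only if $3a-b+2c\ge0$ and $6a+b+c\ge0$. This gives a maximum principle for the full system and global physical weak solutions in three dimensions. We also show that the maximum principle fails for non-physical data, and we prove the high Ericksen number limit for every $\xi$ with the optimal rate.

## 1. Introduction

### 1.1 Setting

Let $\mathcal S$ be the space of symmetric traceless $3\times3$ matrices, and write $X:Y=\operatorname{tr}(X^TY)$. We work on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ with $d\in\{2,3\}$. The unknowns take values $u\in\mathbb R^3$ and $Q\in\mathcal S$, with $\partial_3=0$ if $d=2$. For $\varepsilon>0$ and $\xi\in\mathbb R$, the system is

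$$\partial_tu+u\cdot\nabla u+\nabla p=\varepsilon\Delta u-\varepsilon\operatorname{div}\big(\varepsilon\nabla Q\odot\nabla Q+S_Q^*H\big),\qquad \operatorname{div}u=0,\tag{1}$$

$$\partial_tQ+u\cdot\nabla Q=S_Q\nabla u+H,\qquad H=\varepsilon\Delta Q+g(Q).\tag{2}$$

Here $(\nabla u)_{ij}=\partial_ju_i$ and $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$. The bulk force

$$g(Q)=-aQ+b\big(Q^2-\tfrac13|Q|^2I\big)-c|Q|^2Q,\qquad a\in\mathbb R,\ b\ge0,\ c>0,$$

is minus the gradient on $\mathcal S$ of $f(Q)=\frac a2|Q|^2-\frac b3\operatorname{tr}Q^3+\frac c4|Q|^4$. Put $M=Q+\frac13I$. For a traceless matrix $G$ with symmetric part $D$ and skew part $\Omega$,

$$S_QG=(\xi D+\Omega)M+M(\xi D-\Omega)-2\xi(Q:D)M,$$

$$S_Q^*H=\xi(HM+MH)-2\xi(Q:H)M+HQ-QH.$$

Thus $H:S_QG=S_Q^*H:G$. This is the system of [1], with the constant $\kappa$ there equal to $1$. Along a solution, $D$ denotes the symmetric part of $\nabla u$.

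We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathbb T^d)$, and $\|\cdot\|_q$ for the $L^q$ norm. A *weak solution* on $[0,T]$ is a distributional solution with

$$u\in C_w([0,T];L^2)\cap L^2_tH^1,\qquad Q\in C_w([0,T];H^1)\cap L^2_tH^2 .$$

It is *strong* if $u\in L^\infty_tH^1\cap L^2_tH^2$ and $Q\in L^\infty_tH^2\cap L^2_tH^3$. It is a *Leray solution* if, for all $t$,

$$E(t)+\varepsilon\int_0^t\big(\|\nabla u\|^2+\|H\|^2\big)\le E(0),\qquad E=\tfrac12\|u\|^2+\tfrac{\varepsilon^2}2\|\nabla Q\|^2+\varepsilon\int f(Q).\tag{3}$$

A solution *stays in* $K\subset\mathcal S$ if, for every $t$, we have $Q(x,t)\in K$ for a.e. $x$. The *physical* tensors, whose eigenvalues lie in $[-\frac13,\frac23]$, form the set

$$\mathcal P=\{Q\in\mathcal S:\ Q+\tfrac13I\ge0\}.$$

When $b^2\ge24ac$, let $s_\pm=(b\pm\sqrt{b^2-24ac})/(4c)$. These are the roots of $\chi(s)=3a-bs+2cs^2$.

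### 1.2 Previous results

Wu, Xu and Zarnescu [1, Theorem 1.1], extending the fluid-free result of [2], proved that strong solutions preserve the eigenvalue interval $[-s_+/3,\,2s_+/3]$ when $\xi=0$ and $|a|<b^2/(3c)$. Contreras, Xu and Zhang [3] treated bounded domains and larger intervals, for $\xi=0$ and $0\le a\le b^2/(24c)$. Huang, Lin, Liu and Xu [4] recently extended this to a class of sixth-order potentials in planar domains. All of these results give sufficient conditions only, and all require $\xi=0$.

For $\xi\ne0$ and a polynomial potential, the only result we know is negative. Theorem 1.3 of [1] provides parameters and data for which the above interval is not preserved; see also the introduction of [4]. The authors of [1] remark that in general no maximum principle for $|Q|$ can be proved unless $\xi=0$, and their high Ericksen number limit for $\xi\ne0$ assumes a uniform bound on $Q$. Physicality can be enforced by changing the model to one with a singular potential [5]. Global weak solutions for $\xi\neq0$ and polynomial potentials, without eigenvalue bounds, are constructed in [6, 7, 8].

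### 1.3 New results

Call $K\subset\mathcal S$ a *constraint set* if it is nonempty, compact, convex and invariant under $Q\mapsto OQO^T$ for $O\in O(3)$. Consider two conditions:

- **(I)** $K$ is forward invariant for the ODE $\dot Q=g(Q)$.
- **(II)** $\xi=0$ or $K=\mathcal P$.

**Theorem 1 (classification).** *Let $K$ be a constraint set, $\xi\in\mathbb R$ and $\varepsilon>0$.*

*(a) Suppose that (I) and (II) hold and that $Q_0$ takes values in $K$. If $d=2$ or $\xi=0$, every weak solution stays in $K$. If $d=3$ and $\xi\ne0$, the same is true of every weak solution with*

$$(1+|Q|)|D|\in L^r_tL^q_x\quad\text{for some }\ \tfrac32<q\le\infty,\quad \tfrac2r+\tfrac3q=2.\tag{4}$$

*In particular, every strong solution stays in $K$.*

*(b) Suppose that (I) or (II) fails. Then there are a constant $Q_0\in K$ and a smooth divergence-free $u_0$ such that no weak solution with these data stays in $K$ on any interval $[0,t_0]$, $t_0>0$.*

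The proof uses only equation (2), $\operatorname{div}u=0$, the regularity of weak solutions, and the bound $|g'(Q)|\le C(1+|Q|^4)$. So Theorem 1 holds for every $\kappa$ in [1], and for every isotropic polynomial potential of degree at most six. Part (a) also holds in $\mathbb R^d$ and in bounded domains (Remark 7).

We call $K$ *preserved* in case (a). An eigenvalue interval $[-\alpha,\beta]$ with $\alpha,\beta>0$ defines a constraint set. Since $\operatorname{tr}Q=0$, we may assume $\alpha/2\le\beta\le2\alpha$, which says that both endpoints are attained.

**Corollary 2 (all intervals).** *Such an interval is preserved if and only if either $\xi=0$ or $(\alpha,\beta)=(\frac13,\frac23)$, and in addition*

$$\begin{gathered}2a-b\beta+3c\beta^2\ge0,\qquad 2a+b\alpha+3c\alpha^2\ge0,\\ a\alpha+b\alpha^2+2\big(c\alpha-\tfrac b3\big)(\alpha^2-\alpha\beta+\beta^2)\ge0.\end{gathered}\tag{5}$$

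*In particular:*

*(i) For every $\xi\in\mathbb R$, the physical range $[-\frac13,\frac23]$ is preserved if and only if*

$$3a-b+2c\ge0\qquad\text{and}\qquad 6a+b+c\ge0.\tag{P}$$

*(ii) Let $b>0$ and $b^2\ge 24ac$. The interval $[-s_+/3,2s_+/3]$ of [1] is preserved if and only if $a\ge-b^2/(3c)$ and either $\xi=0$ or $s_+=1$.*

*(iii) If $\xi=0$ and $a<-b^2/(3c)$, the smallest preserved interval is $[2s_-/3,\,2s_+/3]$.*

For $a<0$, condition (P) says exactly that the equilibria $s_\pm(e\otimes e-\frac13I)$, $|e|=1$, are themselves physical. It holds for every $\gamma>0$ in the standard parametrisation $a=1-\gamma/3$, $b=c=\gamma$ used in simulations [9].

**Theorem 3 (global physical solutions).** *Assume (P), and let $\xi\in\mathbb R$ and $d\in\{2,3\}$. Let $u_0\in L^2$ be divergence free, let $Q_0\in H^1$ take values in $\mathcal P$, and put $M_0=Q_0+\frac13I$.*

*(a) There is a global Leray solution that stays in $\mathcal P$. In particular $|Q|\le\sqrt{2/3}$.*

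*(b) If $\log\det M_0\in L^1$, every weak solution that stays in $\mathcal P$ has $\log\det M\in L^\infty(0,T;L^1)$. At each time its eigenvalues therefore lie in the open interval $(-\frac13,\frac23)$ almost everywhere.*

*(c) If the solution is strong and $\inf\det M_0>0$, its eigenvalues remain in a compact subset of $(-\frac13,\frac23)$ on $\mathbb T^d\times[0,T]$.*

The assumption $Q_0\in\mathcal P$ cannot be dropped, even if one asks only for some bound on $Q$ that is independent of the velocity.

**Theorem 4 (no maximum principle outside $\mathcal P$).** *Let $\xi\ne0$ and fix $\varepsilon,a,b,c$. Let $Q_0$ be smooth, with $e\cdot Q_0(x_0)e<-\frac13$ for some point $x_0$ and unit vector $e$. If $d=2$, assume that the third component of $e$ vanishes. Then there are a smooth divergence-free field $v$ and a number $\tau>0$ such that any Leray solutions $(u_N,Q_N)$ with data $(Nv,Q_0)$ satisfy*

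$$\sup_{0\le t\le\tau/N}\|Q_N(t)\|_\infty\to\infty\qquad\text{as }N\to\infty.$$

For $d=3$, the hypothesis says only that $Q_0$ is not physical everywhere.

The estimate behind Theorem 4 also gives the limit $\varepsilon\to0$. The limit system is

$$\partial_tv+v\cdot\nabla v+\nabla p=0,\qquad\operatorname{div}v=0,\qquad \partial_tR+v\cdot\nabla R=S_R\nabla v+g(R).\tag{6}$$

**Theorem 5 (high Ericksen number limit).** *Let $\xi\in\mathbb R$ and let $(u_0,Q_0)$ be smooth. Suppose the Euler solution $v$ with datum $u_0$ is smooth on $[0,T]$, as is always the case for $d=2$. Then (6) has a smooth solution on $[0,T]$ with $R(0)=Q_0$. For all small $\varepsilon$, every Leray solution with the same data satisfies*

$$\sup_{t\le T}\big(\|u-v\|+\|Q-R\|_{H^1}\big)\le C\varepsilon .$$

*If $Q_0$ is not constant, then also $\sup_{t\le T}\|Q-R\|\ge\varepsilon/C$.*

For comparison, [1, Theorem 1.2] gives $\|u-v\|=O(\varepsilon)$ and $\|Q-R\|=O(\varepsilon^{1/2})$ for strong solutions with $\xi=0$ and $d=2$, though it needs only $H^5\times H^4$ data. Theorem 5 needs neither (P) nor a bound on $Q$.

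One question remains open. For $d=3$ and $\xi\ne0$, we do not know whether *every* weak solution with physical data stays in $\mathcal P$ under (P). Our results cover those satisfying (4) and those constructed in Theorem 3.

**Sources of the methods.** Invariant convex sets for parabolic systems, and the use of the distance function, are classical [10, 11]. The reason $\mathcal P$ survives is the congruence structure that keeps conformation tensors positive in viscoelasticity [12]. The approximation in §5 follows Lin and Liu [13], and a convex barrier is used for strict physicality in [5]. The relative energy in §6 is that of [1], and we remove the bulk term from (3) as in [8].

## 2. Preliminaries

### 2.1 The chain rule

Agmon's inequality $\|Q\|_\infty^2\le C\|Q\|_{H^1}\|Q\|_{H^2}$ shows that a weak solution has $Q\in L^4_tL^\infty$. Hence $u\cdot\nabla Q$, $S_Q\nabla u$ and $H$ all lie in $L^1_tL^2$. Therefore $Q\in W^{1,1}(0,T;L^2)$, and (2) holds almost everywhere.

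Let $\Phi$ be $C^1$ with $\Phi'(Q)\in L^\infty_tL^2$. Then $t\mapsto\int\Phi(Q)$ is absolutely continuous. Since $\int u\cdot\nabla\Phi(Q)=0$ for a.e. $t$,

$$\frac d{dt}\int\Phi(Q)=(\Phi'(Q),\partial_tQ)=\big(\Phi'(Q),\,S_Q\nabla u+H\big).\tag{7}$$

### 2.2 The algebraic lemma

For $P\in K$, let $N_K(P)=\{n\in\mathcal S: n:(X-P)\le0\text{ for all }X\in K\}$ be the normal cone. Nagumo's theorem states that a closed convex set is forward invariant for a locally Lipschitz vector field exactly when the field has nonpositive product with every normal. Thus (I) is equivalent to

$$n:g(P)\le0\qquad\text{for all }P\in K,\ n\in N_K(P).\tag{8}$$

**Lemma 6.** *Let $K$ be a constraint set and $G_0=\operatorname{diag}(1,-1,0)$.*

*(a) If (II) holds, then $n:S_PG=0$ for all $P\in K$, $n\in N_K(P)$ and traceless $G$.*

*(b) If (II) fails, then $n:S_PG_0\ne0$ for some $P\in K$ and $n\in N_K(P)$.*

*Proof.* Let $P\in K$, $n\in N_K(P)$ and $M=P+\frac13I$. If a differentiable curve in $K$, defined for $s\in\mathbb R$, passes through $P$ at $s=0$, then its velocity there is orthogonal to $n$.

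Applying this to $e^{s\Omega}Pe^{-s\Omega}$ gives

$$0=n:(\Omega P-P\Omega)=\Omega:(nP-Pn)$$

for all skew $\Omega$. So $n$ commutes with $M$. Using $P:D=M:D$, we obtain

$$n:S_PG=2\xi\,D:\big(nM-(n:M)M\big).\tag{9}$$

(a) For $\xi=0$, use (9). For $K=\mathcal P$, put $A=\xi D+\Omega$ and consider the curve

$$s\mapsto\frac{e^{sA}Me^{sA^T}}{\operatorname{tr}(e^{sA}Me^{sA^T})}-\frac13I.\tag{10}$$

It lies in $\mathcal P$ for all real $s$, because $M\ge0$ and $M\neq0$. Its velocity at $s=0$ is $S_PG$.

(b) Suppose that $\xi\ne0$ and that $n:S_PG_0=0$ for all $P\in K$, $n\in N_K(P)$. We show that $K=\mathcal P$.

By rotation invariance, the same identity holds with $G_0$ replaced by any $OG_0O^T$. These matrices span $\mathcal S$. The matrix $nM-(n:M)M$ in (9) is symmetric and traceless, so it vanishes:

$$\big(n-(n:M)I\big)M=0.$$

Take any $n\in\mathcal S$ with simple eigenvalues, and let $P$ maximise $X\mapsto n:X$ on $K$, so that $n\in N_K(P)$. The range of $M$ lies in an eigenspace of $n$, and $\operatorname{tr}M=1$. Hence $P=e\otimes e-\frac13I$ for a unit vector $e$.

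The convex hull of the orbit of this $P$ is $\mathcal P$, so $\mathcal P\subset K$. We have also shown that $\max_Kn:X\le\max_{\mathcal P}n:X$ for a dense set of $n$. By continuity this holds for all $n$, so $K\subset\mathcal P$. ∎

## 3. Proof of Theorem 1

### Part (a)

Let $\Pi$ be the nearest-point projection onto $K$, and put $W(X)=X-\Pi X\in N_K(\Pi X)$. The function $\frac12\operatorname{dist}(X,K)^2$ is $C^1$ with gradient $W(X)$. The definition of the normal cone gives $(W(X)-W(X')):(\Pi X-\Pi X')\ge0$. Therefore

$$(W(X)-W(X')):(X-X')\ge|W(X)-W(X')|^2 .$$

In particular, $X\mapsto W(X)$ is $1$-Lipschitz.

Now write $W=W(Q)$ and $P=\Pi Q$. Then $W\in L^\infty_tH^1$, and taking difference quotients gives $\nabla W:\nabla Q\ge|\nabla W|^2$ almost everywhere. By (7),

$$\frac12\frac d{dt}\|W\|^2+\varepsilon\|\nabla W\|^2\le(W,g(Q))+(W,S_Q\nabla u).$$

By (8),

$$W:g(Q)\le W:(g(Q)-g(P))\le C(1+|Q|^4)|W|^2.$$

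By Lemma 6(a), $W:S_Q\nabla u=W:(S_Q-S_P)\nabla u$. Moreover,

$$(S_Q-S_P)\nabla u=\Omega W-W\Omega+\xi\big[DW+WD-2(W:D)(Q+\tfrac13I)-2(P:D)W\big].$$

The commutator $\Omega W-W\Omega$ is orthogonal to $W$. We conclude that

$$\frac12\frac d{dt}\|W\|^2+\varepsilon\|\nabla W\|^2\le C(1+\|Q\|_\infty^4)\|W\|^2+C|\xi|J,\qquad J=\int(1+|Q|)|D||W|^2.\tag{11}$$

If $\xi=0$, the last term is absent.

If $d=2$, use $1+|Q|\le C(1+|W|)$ and the Gagliardo–Nirenberg inequalities

$$\|W\|_4^2\le C\|W\|\|W\|_{H^1},\qquad \|W\|_6^3\le C\|W\|\|W\|_{H^1}^2.$$

Since $W\in L^\infty_tH^1$, they give

$$J\le C\|D\|\big(\|W\|_4^2+\|W\|_6^3\big)\le C\|D\|\,\|W\|\,\|W\|_{H^1}.$$

If $d=3$ and (4) holds, Hölder's inequality and interpolation give

$$J\le C\big\|(1+|Q|)|D|\big\|_q\,\|W\|^{2-3/q}\,\|W\|_{H^1}^{3/q}.$$

In each case, Young's inequality turns (11) into $\frac d{dt}\|W\|^2\le\ell(t)\|W\|^2$ with $\ell\in L^1(0,T)$. Since $W=0$ at $t=0$, Gronwall's lemma gives $W\equiv0$. Strong solutions satisfy (4) with $(r,q)=(4,2)$. ∎

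**Remark 7.** The same proof works in a smooth bounded domain with $u=0$ on the boundary, if $Q$ satisfies either the homogeneous Neumann condition or a Dirichlet condition with values in $K$. In both cases the boundary term $W:\partial_\nu Q$ vanishes. It works in $\mathbb R^d$ because $g(0)=0$ and $0\in K$ (average over an orbit), so that $|W|\le|Q|$.

### Part (b)

There are $P\in K$, $n\in N_K(P)$ and $\gamma\in\mathbb R$ such that

$$n:\big(\gamma S_PG_0+g(P)\big)>0.$$

Indeed, if (I) fails, use (8) and take $\gamma=0$. If (II) fails, use Lemma 6(b) and take $\gamma$ large, of the appropriate sign. Set

$$Q_0\equiv P,\qquad u_0=\gamma(\sin x_1\cos x_2,\,-\cos x_1\sin x_2,\,0).$$

Since $\nabla u_0(0)=\gamma G_0$, there is a smooth $\varphi\ge0$ such that

$$L(t)=\int\varphi\;n:\big(S_P\nabla u(t)+g(P)\big)$$

satisfies $L(0)>0$. Here the derivative of $u(t)$ is moved onto $\varphi$. The function $L$ is therefore continuous, because $u\in C_w([0,T];L^2)$.

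Suppose a weak solution stays in $K$ on $[0,t_0]$, and put $Z=Q-P$. Since $Q$ is bounded, (7) gives $\frac d{dt}\|Z\|^2\le C(1+\|\nabla u\|)\|Z\|$. Hence

$$\|Z(t)\|\le C\omega(t),\qquad\omega(t):=\int_0^t(1+\|\nabla u\|).$$

By the Cauchy–Schwarz inequality, $\omega(t)=o(\sqrt t)$ as $t\to0$. Testing (2) with $\varphi n$ gives

$$\int\varphi\,n:Z(t)=\int_0^tL+\int_0^t\!\!\int\Big[(u\cdot\nabla\varphi+\varepsilon\Delta\varphi)\,n:Z+\varphi\,n:\big((S_Q-S_P)\nabla u+g(Q)-g(P)\big)\Big].$$

The double integral is bounded in absolute value by

$$C\int_0^t(1+\|\nabla u\|)\|Z\|\le C\omega(t)^2=o(t).$$

Thus $\int\varphi\,n:Z(t)=L(0)t+o(t)>0$ for small $t>0$. But $n:Z\le0$ wherever $Q\in K$. This is a contradiction. ∎

## 4. Proof of Corollary 2

We must show that (I) is equivalent to (5). The ODE $\dot Q=g(Q)$ commutes with rotations and preserves diagonal matrices. On diagonal matrices it reads

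$$\dot\lambda_i=h(\lambda_i,|\lambda|^2),\qquad h(y,r)=-ay+by^2-\big(\tfrac b3+cy\big)r.$$

So (I) is the invariance of the polygon $\{\sum\lambda_i=0,\ -\alpha\le\lambda_i\le\beta\}$. By Nagumo's theorem, this means that $\dot\lambda_i\le0$ on each face $\lambda_i=\beta$ and $\dot\lambda_i\ge0$ on each face $\lambda_i=-\alpha$.

Put $r_*=2(\alpha^2-\alpha\beta+\beta^2)$. On the face $\lambda_1=\beta$, the other eigenvalues are $-\beta/2\pm s$ with $|s|\le\alpha-\beta/2$. Hence $|\lambda|^2$ ranges over $[\frac32\beta^2,r_*]$. Similarly, on the face $\lambda_1=-\alpha$ it ranges over $[\frac32\alpha^2,r_*]$.

The function $h$ is affine in $r$, and $h(\beta,\cdot)$ is decreasing. Therefore (I) is equivalent to

$$h(\beta,\tfrac32\beta^2)\le0,\qquad h(-\alpha,\tfrac32\alpha^2)\ge0,\qquad h(-\alpha,r_*)\ge0.$$

These are the three inequalities (5). The first two can be written as $\chi(3\beta/2)\ge0$ and $\chi(-3\alpha/2)\ge0$. The third is equivalent to the first if $\beta=2\alpha$, and follows from the second if $c\alpha\ge b/3$.

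(i) The conditions are $\chi(1)\ge0$ and $\chi(-\frac12)\ge0$, which is (P).

(ii) We have $\chi(s_+)=0$ and $\chi(-s_+/2)=\frac32s_+(b-cs_+)$. The inequality $s_+\le b/c$ is equivalent to $a\ge-b^2/(3c)$.

(iii) Since $s_-<0<s_+$, the first two conditions say that $\beta\ge2s_+/3$ and $\alpha\ge-2s_-/3$. Because $\sqrt{b^2-24ac}>3b$, these extreme values satisfy $\alpha\le\beta\le2\alpha$ and $c\alpha>b/3$. So they satisfy the third condition too. ∎

## 5. Proof of Theorem 3

### Part (a)

We construct a Leray solution for arbitrary data in $L^2\times H^1$, without assuming (P), and then check physicality. This also shows that Theorems 1(b), 4 and 5 are not vacuous.

Let $X_j$ be the space of divergence-free trigonometric polynomials of degree at most $j$. Project (1) and $u_0$ orthogonally onto $X_j$. Keep (2) unchanged, with datum $e^{\Delta/j}Q_0$.

This is a semilinear system for $(u,Q)\in X_j\times H^2$. Its nonlinearity maps into $X_j\times H^1$ and is Lipschitz on bounded sets. Also $\|e^{t\varepsilon\Delta}\|_{H^1\to H^2}\le C(1+t^{-1/2})$. The contraction principle and parabolic regularity give a solution $(u_j,Q_j)$ with $Q_j\in C_tH^2\cap L^2_tH^3$. It continues as long as its norm in $X_j\times H^2$ stays bounded.

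Testing the two equations with $u_j$ and $-\varepsilon H_j$ gives (3) with equality; the cancellation is recorded in (14) below. Since $c>0$, it follows that on bounded time intervals, uniformly in $j$,

$$u_j\text{ is bounded in }L^\infty_tL^2\cap L^2_tH^1,\qquad Q_j\text{ is bounded in }L^\infty_tH^1\cap L^2_tH^2.$$

For fixed $j$, all norms on $X_j$ are equivalent. Agmon's inequality then gives

$$\|-u_j\cdot\nabla Q_j+S_{Q_j}\nabla u_j+g(Q_j)\|_{H^1}\le C_j(1+\|Q_j\|_{H^2}).$$

By Gronwall's lemma, the approximate solution is global.

The equations bound $\partial_tu_j$ in $L^2_tH^{-3}$ and $\partial_tQ_j$ in $L^2_tH^{-2}$, since $L^1\subset H^{-2}$. By the Aubin–Lions–Simon lemma, along a subsequence and on every bounded time interval,

$$u_j\to u\ \text{ in }L^2_tL^2\cap C_tH^{-1},\qquad Q_j\to Q\ \text{ in }L^2_tH^1\cap C_tL^4.$$

In particular, $H_j\rightharpoonup H$ in $L^2_{t,x}$. The terms $S_{Q_j}\nabla u_j$ and $S^*_{Q_j}H_j$ are products of quadratic polynomials in $Q_j$, which converge strongly in $L^2_{t,x}$, with factors that converge weakly in $L^2_{t,x}$. The other nonlinear terms converge in $L^1_{t,x}$. So $(u,Q)$ is a weak solution. Inequality (3) follows for every $t$ by lower semicontinuity.

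Now assume (P) and $Q_0\in\mathcal P$. By convexity, $e^{\Delta/j}Q_0$ takes values in $\mathcal P$. The pair $(u_j,Q_j)$ satisfies (2) and (4), so the proof of Theorem 1(a) shows that $Q_j$ stays in $\mathcal P$. Since $\mathcal P$ is closed, so does $Q$.

### Parts (b) and (c)

In both cases the solution stays in $\mathcal P$. For $0<\delta\le1$, put $\psi=-\log\det(M+\delta I)$. This is a smooth convex function of $Q$ near $\mathcal P$, and $\psi\ge-3\log2$. By convexity,

$$\partial_t\psi+u\cdot\nabla\psi-\varepsilon\Delta\psi\le-(M+\delta I)^{-1}:\big(S_Q\nabla u+g(Q)\big).$$

The symmetric matrix $B=M(M+\delta I)^{-1}$ satisfies $0\le B\le I$. Therefore

$$\big|(M+\delta I)^{-1}:S_Q\nabla u\big|=2|\xi|\,\big|D:B-(Q:D)\operatorname{tr}B\big|\le C|D|.$$

Let $\mu_i=\lambda_i+\frac13$ be the eigenvalues of $M$. The function $h(\lambda_i,|\lambda|^2)$ is Lipschitz on the triangle $\{\mu\ge0,\ \sum\mu_i=1\}$. By (P) and §4, it is nonnegative on the side $\mu_i=0$. So it is at least $-C\mu_i$, and

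$$-(M+\delta I)^{-1}:g(Q)=-\sum_i\frac{h(\lambda_i,|\lambda|^2)}{\mu_i+\delta}\le C.$$

Thus, with $C$ independent of $\delta$,

$$\partial_t\psi+u\cdot\nabla\psi-\varepsilon\Delta\psi\le F:=C(1+|D|).\tag{12}$$

Integrating (12) and letting $\delta\downarrow0$ proves (b), by monotone convergence.

For (c), we use the space-time embedding $L^\infty_tL^2\cap L^2_tH^1\subset L^{10/3}_{t,x}$. For a strong solution it gives $F\in L^{10/3}_{t,x}$. Let $k\ge k_0:=\sup(-\log\det M_0)$. Put $z=(\psi-k)_+$, and let $m(k)$ be the space-time measure of $\{\psi>k\}$. Testing (12) with $z$ gives

$$\|z\|_{L^{10/3}_{t,x}}^2\le C\iint Fz\le C\|z\|_{L^{10/3}_{t,x}}\,m(k)^{2/5}.$$

Hence $m(l)\le C(l-k)^{-10/3}m(k)^{4/3}$ for $l>k\ge k_0$. Since $4/3>1$, Stampacchia's iteration lemma gives $m(k_0+C')=0$, with $C'$ independent of $\delta$. So $\det M\ge e^{-k_0-C'}$. As $0\le\mu_i\le1$, each $\mu_i$ has the same lower bound. Together with $\sum\mu_i=1$, this proves (c). ∎

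## 6. Proofs of Theorems 4 and 5

### 6.1 A stability estimate

**Lemma 8.** *Let $0<\varepsilon\le1$. Let $(\bar u,\bar Q)$ be smooth, with $\operatorname{div}\bar u=0$. Suppose that it solves (1) and (2) with residuals $r_1$ and $r_2$ added to the respective right-hand sides, and that*

$$|a|+b+c+|\xi|+\|\bar u(t)\|_{C^1}+\|\bar Q(t)\|_{C^2}\le\Lambda\quad\text{on }[0,T].$$

*Let $(u,Q)$ be a Leray solution with the same initial data. Put*

$$w=u-\bar u,\qquad Z=Q-\bar Q,\qquad Y=\|w\|^2+\varepsilon\|Z\|^2+\varepsilon^2\|\nabla Z\|^2 .$$

*Then, with $C=C(\Lambda)$,*

$$Y(t)+\varepsilon^3\int_0^t\|\Delta Z\|^2\le C\int_0^t\Big(Y+\varepsilon\|Z\|_{10}^{10}+\|r_1\|^2+\varepsilon\|r_2\|^2\Big).\tag{13}$$

*Proof.* All fluxes in (1) lie in $L^1_tL^2$. So for a.e. $t$ and every divergence-free $\phi\in H^1$,

$$\langle\partial_tu,\phi\rangle=-(u\cdot\nabla u,\phi)-\varepsilon(\nabla u,\nabla\phi)-\varepsilon^2(\phi\cdot\nabla Q,\Delta Q)+\varepsilon(S_Q\nabla\phi,H).$$

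Take $\phi=u(t)$, and use (2) and $(u\cdot\nabla Q,g(Q))=0$. For a.e. $t$ this gives

$$\langle\partial_tu,u\rangle-\varepsilon(\partial_tQ,H)=-\varepsilon\big(\|\nabla u\|^2+\|H\|^2\big).\tag{14}$$

By (14), and by (7) with $\Phi=f$, the energy inequality (3) becomes

$$\Big[\tfrac12\|u\|^2+\tfrac{\varepsilon^2}2\|\nabla Q\|^2\Big]_0^t\le\int_0^t\Big(\langle\partial_tu,u\rangle-\varepsilon^2(\partial_tQ,\Delta Q)\Big),$$

where the integrand as a whole is integrable in time.

Now expand $\frac12Y$. Apart from the two terms just treated, it consists of $\frac\varepsilon2\|Z\|^2$ and terms with a smooth factor. These are absolutely continuous in time and obey the product rule. Hence

$$\tfrac12Y(t)\le\int_0^t\Big(\langle\partial_tw,w\rangle+(\partial_tZ,\varepsilon Z-\varepsilon^2\Delta Z)\Big).\tag{15}$$

We compute the integrand at a.e. fixed time. Put

$$\bar H=\varepsilon\Delta\bar Q+g(\bar Q),\qquad \rho=(S_Q-S_{\bar Q})\nabla\bar u+g(Q)-g(\bar Q)-r_2.$$

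Then

$$\partial_tZ=S_Q\nabla w-w\cdot\nabla Q-\bar u\cdot\nabla Z+\varepsilon\Delta Z+\rho.$$

With $\Gamma=\varepsilon^2(S_Q\nabla w-w\cdot\nabla Q,\Delta Z)$, the two equations give

$$\begin{aligned}\langle\partial_tw,w\rangle={}&\Gamma-\varepsilon\|\nabla w\|^2-(w\cdot\nabla\bar u+r_1,w)-\varepsilon^2(w\cdot\nabla Z,\Delta\bar Q)\\&+\varepsilon\big(S_Q\nabla w,\,g(Q)-g(\bar Q)\big)+\varepsilon\big((S_Q-S_{\bar Q})\nabla w,\,\bar H\big),\end{aligned}$$

$$\begin{aligned}(\partial_tZ,\varepsilon Z-\varepsilon^2\Delta Z)={}&-\Gamma-\varepsilon^2\|\nabla Z\|^2-\varepsilon^3\|\Delta Z\|^2\\&+\varepsilon(S_Q\nabla w-w\cdot\nabla\bar Q+\rho,\,Z)+\varepsilon^2(\bar u\cdot\nabla Z-\rho,\,\Delta Z).\end{aligned}$$

The terms $\pm\Gamma$ cancel. Let $\Theta=|Z|+|Z|^5$, so that $|\rho|\le C\Theta+|r_2|$. The remaining non-dissipative terms fall into three groups.

- The three terms that are linear in $\nabla w$ total at most $C\varepsilon\|\nabla w\|\|\Theta\|\le\varepsilon\|\nabla w\|^2+C\varepsilon\|\Theta\|^2$.
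- The two terms containing $\rho$ total at most $\frac12\varepsilon^3\|\Delta Z\|^2+\varepsilon\|\rho\|^2+Y$.
- The others total at most $CY+\|r_1\|^2$. Here we use $(\bar u\cdot\nabla Z,\Delta Z)=-(\nabla Z\odot\nabla Z,\nabla\bar u)$.

Finally, $\varepsilon\|\Theta\|^2\le2Y+2\varepsilon\|Z\|_{10}^{10}$. Inserting these bounds into (15) proves (13). ∎

### 6.2 Proof of Theorem 4

Translate so that $x_0=0$. The hypothesis is an open condition on $e$, so we may assume $e=k/|k|$ with $k\in\mathbb Z^d\setminus\{0\}$. Choose a nonzero $l\in\mathbb Z^d$ orthogonal to $k$, put $e'=l/|l|$, and set

$$v=\frac1\xi\Big(\frac{k}{|k|^2}\sin(k\cdot x)\cos(l\cdot x)-\frac{l}{|l|^2}\cos(k\cdot x)\sin(l\cdot x)\Big).$$

This is a steady Euler flow, because $\operatorname{div}v=0$ and

$$2\xi^2\,v\cdot\nabla v=\nabla\big(|k|^{-2}\sin^2(k\cdot x)+|l|^{-2}\sin^2(l\cdot x)\big).$$

Also $v(0)=0$, and $A:=\xi\nabla v(0)=e\otimes e-e'\otimes e'$.

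Let $R$ solve $\partial_tR+v\cdot\nabla R=S_R\nabla v$ with $R(0)=Q_0$. This is a smooth ODE along the trajectories of $v$. So $R$ is smooth on a maximal interval $[0,\tau)$, and it is unbounded there if $\tau<\infty$.

At $x=0$, the solution is the curve (10) with $s=t$ and $M=Q_0(0)+\frac13I$. The denominator of (10) equals $1$ at $t=0$, and it equals $e^{2t}(e\cdot Me)+O(1)$ as $t\to\infty$. Since $e\cdot Me<0$, it vanishes at some finite time. The numerator never vanishes. Hence $\tau<\infty$.

Suppose that $\|Q_N(t)\|_\infty\le L$ on $[0,\tau/N]$ along a sequence $N\to\infty$. Choose $T<\tau$ with $\|R(T)\|_\infty>L$. The rescaled pair

$$\big(N^{-1}u_N(x,t/N),\ Q_N(x,t/N)\big)$$

is a Leray solution with data $(v,Q_0)$, the same $\xi$, and parameters $(\varepsilon,a,b,c)/N$. On $[0,T]$, the pair $(v,R)$ solves this rescaled system with residuals $O(1/N)$.

Apply Lemma 8 to these two pairs. Since $Z$ is uniformly bounded, the $L^{10}$ term in (13) is at most $CY$. Gronwall's lemma gives $Y\le CN^{-2}$, and hence

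$$\|Q_N(T/N)-R(T)\|^2\le C/N.$$

Letting $N\to\infty$ gives $\|R(T)\|_\infty\le L$, a contradiction. ∎

### 6.3 Proof of Theorem 5

Along the trajectories of $v$, the equation for $R$ is a smooth ODE with

$$\tfrac12\tfrac d{dt}|R|^2\le C(1+|R|^3)-c|R|^4.$$

So $R$ exists and is smooth on $[0,T]$.

Let $(v_1,R_1)$ solve the following linear system with zero initial data:

$$\partial_tv_1+v\cdot\nabla v_1+v_1\cdot\nabla v+\nabla p_1=\Delta v-\operatorname{div}S_R^*g(R),\qquad\operatorname{div}v_1=0,$$

$$\partial_tR_1+v\cdot\nabla R_1+v_1\cdot\nabla R=S_R\nabla v_1+\Delta R+\frac d{ds}\Big|_{s=0}\big(S_{R+sR_1}\nabla v+g(R+sR_1)\big).$$

The first equation is the linearised Euler equation with smooth coefficients and force. The second is then a linear ODE along trajectories. Both have smooth solutions on $[0,T]$.

Put $\bar u=v+\varepsilon v_1$ and $\bar Q=R+\varepsilon R_1$. By construction, the terms of order $1$ and $\varepsilon$ in (1) and (2) cancel, so the residuals are $O(\varepsilon^2)$. Lemma 8 gives $Y\le U$, where

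$$U(t)=\int_0^t\Big(C\big(Y+\varepsilon\|Z\|_{10}^{10}+\varepsilon^4\big)-\varepsilon^3\|\Delta Z\|^2\Big).$$

By the Agmon and Sobolev inequalities,

$$\|Z\|_{10}^{10}\le\|Z\|_\infty^4\|Z\|_6^6\le C\|Z\|_{H^1}^8\big(\|Z\|^2+\|\Delta Z\|^2\big).$$

In particular, $U$ is absolutely continuous, with $U(0)=0$.

As long as $U\le\varepsilon^3$, we have $\|Z\|_{H^1}^2\le\varepsilon^{-2}Y\le\varepsilon$, and therefore

$$\varepsilon\|Z\|_{10}^{10}\le C\varepsilon^5\big(\|Z\|^2+\|\Delta Z\|^2\big).$$

For small $\varepsilon$, this yields $U'\le C(U+\varepsilon^4)$, so $U\le C_T\varepsilon^4<\varepsilon^3$. By continuity, the bound $Y\le U\le C_T\varepsilon^4$ holds on all of $[0,T]$. That is,

$$\|u-v-\varepsilon v_1\|\le C\varepsilon^2,\qquad\|Q-R-\varepsilon R_1\|\le C\varepsilon^{3/2},\qquad\|\nabla(Q-R-\varepsilon R_1)\|\le C\varepsilon .$$

The upper bound in Theorem 5 follows. If $Q_0$ is not constant, then $\partial_tR_1(0)=\Delta Q_0\not\equiv0$. So $R_1\not\equiv0$, and the middle estimate gives the lower bound. ∎

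## References

1. H. Wu, X. Xu, A. Zarnescu, *Dynamics and flow effects in the Beris–Edwards system modeling nematic liquid crystals*, Arch. Ration. Mech. Anal. 231 (2019). Statements and numbering are quoted from the September 2017 version, arXiv:1709.02864.
2. G. Iyer, X. Xu, A. Zarnescu, *Dynamic cubic instability in a 2D Q-tensor model for liquid crystals*, Math. Models Methods Appl. Sci. 25 (2015), 1477–1517.
3. A. Contreras, X. Xu, W. Zhang, *An elementary proof of eigenvalue preservation for the co-rotational Beris–Edwards system*, J. Nonlinear Sci. 29 (2019); arXiv:1810.01550.
4. J. Huang, J. Lin, Q. Liu, X. Xu, *Global well-posedness and eigenvalue preservation for the initial-boundary value problem of the co-rotational Beris–Edwards system with sixth-order potential in dimension two*, arXiv:2612.10798.
5. M. Wilkinson, *Strict physicality of global weak solutions of a Navier–Stokes Q-tensor system with singular potential*, arXiv:1211.6083; Arch. Ration. Mech. Anal. 218 (2015), 487–526.
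6. M. Paicu, A. Zarnescu, *Global existence and regularity for the full coupled Navier–Stokes and Q-tensor system*, SIAM J. Math. Anal. 43 (2011), 2009–2049.
7. H. Abels, G. Dolzmann, Y. Liu, *Well-posedness of a fully coupled Navier–Stokes/Q-tensor system with inhomogeneous boundary data*, SIAM J. Math. Anal. 46 (2014), 3050–3077.
8. Y. Zhang, H. N. Soe, Z. Xu, *Leray–Hopf type weak solutions for the three-dimensional Beris–Edwards system with stable Landau–de Gennes potential*, arXiv:2605.16997.
9. C. Denniston, E. Orlandini, J. M. Yeomans, *Lattice Boltzmann simulations of liquid crystal hydrodynamics*, Phys. Rev. E 63 (2001), 056702.
10. H. F. Weinberger, *Invariant sets for weakly coupled parabolic and elliptic systems*, Rend. Mat. 8 (1975), 295–310.
11. L. C. Evans, *A strong maximum principle for parabolic systems in a convex set with arbitrary boundary*, Proc. Amer. Math. Soc. 138 (2010), 3179–3185.
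12. M. A. Hulsen, *A sufficient condition for a positive definite configuration tensor in differential models*, J. Non-Newtonian Fluid Mech. 38 (1990), 93–100.
13. F.-H. Lin, C. Liu, *Nonparabolic dissipative systems modeling the flow of liquid crystals*, Comm. Pure Appl. Math. 48 (1995), 501–537.
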